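\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,bbm,enumerate}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\1{\mathbbm{1}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\def\Ca{\mathcal{C}}
\def\Cs{\tilde{\mathcal{C}}}

\title[The minimax rate for exponential mixtures]
{A short proof of the minimax rate for the mixing density of an
exponential mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Rebafka and Roueff proved that the mixing density of an exponential mixture,
supported on a known compact interval and having smoothness $\alpha$, is
estimated with mean integrated squared error of order $(\log n)^{-2\alpha}$ by
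a Legendre series estimator that does not depend on $\alpha$, and that this
rate is minimax when $\alpha>1$. We give a short proof, valid for every
$\alpha>0$. The lower bound comes from an explicit pair of densities and needs
no approximation theory: a normalized finite difference of order $m$ preserves
the size of a suitably oscillating function, but divides its effect on the
observations by $2^{m-1}$. The upper bound follows from Laplace's formula for
Legendre polynomials, a Taylor expansion and Jackson's inequality. The same
proof removes the $\log\log n$ gap between the bounds of these authors for
Gamma shape mixtures.

\section{Exponential Mixtures}

Let $0<a<b$ be known. We observe an i.i.d.\ sample $X_1,\dots,X_n$ from the
density
\begin{equation}\label{eq:model}
\pi_f(x)=\int_a^b f(t)\,\pi_t(x)\,\rmd t\;,\qquad
\pi_t(x)=t\rme^{-tx}\;,\qquad x>0\;,
\end{equation}
and wish to estimate the \emph{mixing density} $f$ in $\H=L^2[a,b]$. The model
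describes lifetimes in a population whose members have constant but unequal
hazard rates, see \citet{jewell}. The survival function of $X_1$ is the Laplace
transform of $f$, so the problem is severely ill-posed and logarithmic rates
are to be expected.

Such rates were obtained with Fourier methods by \citet{zhang} and \citet{fan}
for location mixtures, and by \citet{lohzhang} for discrete exponential
families. Polynomial series estimators for discrete mixtures are due to
\citet{hengartner} and \citet{roueffryden}. Legendre polynomials also provide
both the estimator and the least favorable alternatives in the noisy Hausdorff
moment problem of \citet{phamngoc} and in the recent work of
\citet{leekennedy} on binomial mixtures.

For the model~\eqref{eq:model}, the reference result is that of \citet{RR},
whose proof is the only one we know. Their Theorems~1, 2 and~4 show that, on
classes of smoothness $\alpha>1$, the minimax mean integrated squared error
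(MISE) has order $(\log n)^{-2\alpha}$, and that it is attained by a projection
estimator of order $m\sim A\log n$, with $A$ independent of the class. Their
lower bound perturbs the uniform density by a function orthogonal to the first
$m$ basis functions. This perturbation is shown to be nonnegligible and
admissible by means of Nikolskii's inequality, the inverse theorem of
polynomial approximation, and the invariance of weighted smoothness classes
under changes of variable, which is proved with $K$-functionals. Its effect on
the data is then bounded by approximating $\pi_t(x)$ by polynomials in
$\rme^{-t}$, separately for each $x$.

In this paper we prove the same result, for all $\alpha>0$, without these
steps (Theorem~\ref{theo:main}). The main observation is that the operator
\[
Du(t)=\tfrac12\{u(t)-u(t-\delta)\}
\]
multiplies the Laplace transform of $u$ by $(1-\rme^{-\delta x})/2$, which lies
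between $0$ and $1/2$, whereas it leaves $u$ unchanged wherever
$u(t-\delta)=-u(t)$. Applying it $m$ times to an oscillating function, with
$\delta$ of order $1/m$, gives the perturbation. Its sign constraint and its
smoothness are checked directly from the definitions. In the upper bound, the
change of variable is applied to a polynomial instead of a function of finite
smoothness, and is then handled by a Taylor expansion. We quote only two
textbook facts on Legendre polynomials and the Jackson inequality of
\citet{DT}, which is also used without proof in \cite{RR}. The lower bound on
the smoothness classes uses none of them.

The estimator and the function classes are those of \cite{RR}, and several
other ideas are borrowed. The two-point method is Le Cam's, see
\citet{tsybakov}. Moment cancellation is a standard source of lower bounds for
mixtures \citep{wuyang}, and alternating binomial weights are its classical
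example, familiar from super-resolution \citep{donoho}. The envelope of our
perturbation is a discrete version of the cutoff functions built by repeated
convolution in \citet[Chapter~1]{hormander}. Lemma~\ref{lem:taylor} follows
Bernstein's classical method for analytic functions.

Section~\ref{sec:method} recalls the estimator and Section~\ref{sec:upper}
bounds its risk. Section~\ref{sec:classes} controls the bias on smoothness
classes. Section~\ref{sec:lower} contains the lower bound, the main theorem and
its extension to Gamma shape mixtures. The Appendix, which the main theorem
does not use, shows that our range for $A$ cannot be enlarged beyond its
endpoint.

\section{Estimation Method}\label{sec:method}

We write $\ell=b-a$, and $\H_1$ for the set of probability densities in $\H$.
The integral of $g$ against $\pi_t$ or $\pi_f$ is $\pi_t(g)$ or $\pi_f(g)$, and
$\E_f$ is the expectation under $\pi_f^{\otimes n}$. The letter $K$ denotes
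positive constants that depend only on $a$, $b$ and the smoothness index
$\alpha$, and may change from line to line.

\subsection{Legendre Polynomials}
Let $L^I_k$ be the orthonormal Legendre polynomial of degree $k$ on an interval
$I=[c_1,c_2]$. Its zeros are real and lie in $I$, and it is given for all
complex $z$ by Laplace's formula
\begin{equation}\label{eq:laplace}
L_k^I(z)=\sqrt{\frac{2k+1}{|I|}}\;\frac1\pi\int_0^\pi
\bigl(y+\sqrt{y^2-1}\,\cos\theta\bigr)^k\,\rmd\theta\;,
\qquad y=\frac{2z-c_1-c_2}{|I|}\;,
\end{equation}
see \citet[Sections~3.3 and~4.8]{szego}. In particular,
\begin{equation}\label{eq:growth}
|L_k^I(z)|\leq\sqrt{\frac{2k+1}{|I|}}\;\rho_I(z)^k\;,
\qquad\text{where}\quad \rho_I(z)=|y|+|y^2-1|^{1/2}\geq1\;.
\end{equation}

\subsection{The Projection Estimator}
For $k\geq1$, let $g_k(x)=\1\{x>k-\frac12\}$ and $e_k(t)=\rme^{-(k-1/2)t}$. The
upper bound will use the model only through the relations
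\begin{equation}\label{eq:gk}
0\leq g_k\leq1\qquad\text{and}\qquad\pi_t(g_k)=e_k(t)\;.
\end{equation}
Let $V_m$ be the span of $e_1,\dots,e_m$ and $P_{V_m}$ the orthogonal projection
onto it. Put $a'=\rme^{-b}$, $b'=\rme^{-a}$ and $I'=[a',b']$. The map
\[
Tf(z)=z^{-1/2}f(-\log z)
\]
is an isometry from $\H$ onto $L^2(I')$ and $Te_k(z)=z^{k-1}$. Hence $TV_m$
consists of the polynomials of degree less than $m$. Define
\[
p_k(z)=L^{I'}_{k-1}(z)=\sum_{j=1}^kQ_{k,j}z^{j-1}\;,\qquad
\psi_k=\sum_{j=1}^kQ_{k,j}e_j\;,\qquad
G_k=\sum_{j=1}^kQ_{k,j}g_j\;.
\]
Since $T\psi_k=p_k$, the functions $\psi_1,\dots,\psi_m$ form an orthonormal
basis of $V_m$. By~\eqref{eq:gk}, $\pi_f(G_k)=\langle f,\psi_k\rangle_\H$. The
estimator of \cite[Example~1(a)]{RR} is
\begin{equation}\label{eq:estimator}
\hat f_{m,n}=\sum_{k=1}^m\Bigl(\frac1n\sum_{i=1}^nG_k(X_i)\Bigr)\psi_k\;.
\end{equation}

\section{Upper Bound of the MISE}\label{sec:upper}

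For $\alpha,C>0$, the \emph{approximation class} $\Ca(\alpha,C)$ is the set of
$f\in\H$ such that
\[
\|f\|_\H\leq C\qquad\text{and}\qquad
\|f-P_{V_m}f\|_\H\leq Cm^{-\alpha}\quad\text{for all }m\geq1\;.
\]
The variance is governed by the following constants, which depend only on $a$
and $b$:
\[
s=\rme^{-a/2}\;,\qquad \gamma=\frac{2s+a'+b'}{b'-a'}\;,\qquad
\rho=\gamma+\sqrt{\gamma^2-1}\;,\qquad A_*=\frac1{2\log\rho}\;.
\]

\begin{theo}\label{theo:upper}
For all $f\in\H_1$ and $m,n\geq1$,
\begin{equation}\label{eq:upper}
\E_f\|\hat f_{m,n}-f\|_\H^2\leq\|f-P_{V_m}f\|_\H^2
+\frac{m^2\rho^{2m}}{n(b'-a')}\;.
\end{equation}
Consequently, if $m_n\sim A\log n$ with $0<A<A_*$, then for all $\alpha,C>0$,
\[
\sup_{f\in\Ca(\alpha,C)\cap\H_1}\E_f\|\hat f_{m_n,n}-f\|_\H^2
\leq C^2m_n^{-2\alpha}(1+o(1))\;.
\]
\end{theo}

\begin{proof}
The coefficients in~\eqref{eq:estimator} are unbiased, so by orthogonality
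\begin{equation}\label{eq:mise}
\E_f\|\hat f_{m,n}-f\|_\H^2=\|f-P_{V_m}f\|_\H^2
+\frac1n\sum_{k=1}^m\mathrm{Var}_f\,G_k(X_1)\;.
\end{equation}
By~\eqref{eq:gk}, $\pi_f(g_j^2)\leq\pi_f(g_j)\leq e_j(a)\leq s^{2(j-1)}$. The
zeros of $p_k$ are positive, so its coefficients alternate in sign. Minkowski's
inequality and~\eqref{eq:growth}, with $\rho_{I'}(-s)=\rho$, therefore give
\[
\pi_f(G_k^2)^{1/2}\leq\sum_{j=1}^k|Q_{k,j}|s^{j-1}=|p_k(-s)|
\leq\sqrt{\frac{2k-1}{b'-a'}}\;\rho^{k-1}\;.
\]
Summing the squares yields~\eqref{eq:upper}. For $m=m_n$, its last term is
$n^{A/A_*-1+o(1)}=o(m_n^{-2\alpha})$.
\end{proof}

\section{Smoothness Classes}\label{sec:classes}

\subsection{The Weighted Modulus}
Let $r=\lfloor\alpha\rfloor+1$ and $\varphi(x)=\sqrt{(x-a)(b-x)}$. Set
\[
\Delta_v^rf(x)=\sum_{i=0}^r(-1)^i\binom ri f\bigl(x+(i-r/2)v\bigr)
\]
if $x\pm rv/2\in[a,b]$, and $\Delta_v^rf(x)=0$ otherwise. The Ditzian--Totik
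modulus is
\[
\omega^r_\varphi(f,t)=\sup_{0<v\leq t}
\bigl\|\Delta^r_{v\varphi(\cdot)}f(\cdot)\bigr\|_\H\;,
\]
and the \emph{smoothness class} $\Cs(\alpha,C)$ is the set of $f\in\H$ such that
\[
\|f\|_\H\leq C\qquad\text{and}\qquad
\omega^r_\varphi(f,t)\leq Ct^\alpha\quad\text{for all }t>0\;.
\]
Both $\Ca(\alpha,C)$ and $\Cs(\alpha,C)$ are balls of radius $C$ for a norm. The
uniform density $1/\ell$ belongs to $\Cs(\alpha,\ell^{-1/2})$.

Let $E_d(f)$ be the distance in $\H$ from $f$ to the polynomials of degree at
most $d$. Jackson's inequality \citep[Theorem~7.2.1]{DT}, transported from
$[-1,1]$ to $[a,b]$ by an affine map, states that there is a constant $M_r$
such that
\begin{equation}\label{eq:jackson}
E_d(f)\leq M_r\,\omega^r_\varphi(f,1/d)
\qquad\text{for all $f\in\H$ and $d>r$}\;.
\end{equation}

\subsection{Embedding Result}
The spaces $V_m$ approximate essentially as well as polynomials do.

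\begin{lem}\label{lem:taylor}
There is an integer $N\geq1$, depending only on $a$ and $b$, such that
\[
\|f-P_{V_{Nd}}f\|_\H\leq E_d(f)+2^{-d}\|f\|_\H
\qquad\text{for all $f\in\H$ and $d\geq1$}\;.
\]
\end{lem}

\begin{proof}
Let $p$ be the projection of $f$ onto the polynomials of degree at most $d$.
Its $d+1$ Legendre coefficients on $[a,b]$ are bounded by $\|f\|_\H$. The
function $F(z)=z^{-1/2}p(-\log z)$ is holomorphic for $|z-1|<1$. Fix
$R\in(1-a',1)$. On the circle $|z-1|=R$, both $z^{-1/2}$ and $\log z$ are
bounded, so~\eqref{eq:growth} gives $|F(z)|\leq B^d\|f\|_\H$ there, with $B$
depending only on $a$ and $b$.

Put $q=(1-a')/R<1$ and choose $N$ with $Bq^N\leq(1-q)/2$. The Taylor polynomial
of $F$ at $1$ of degree $Nd-1$ equals $Tv$ for some $v\in V_{Nd}$. By Cauchy's
inequalities,
\[
\sup_{I'}|Tp-Tv|\leq B^d\|f\|_\H\sum_{k\geq Nd}q^k\leq2^{-d}\|f\|_\H\;.
\]
As $T$ is an isometry and $|I'|<1$, we get $\|p-v\|_\H\leq2^{-d}\|f\|_\H$. The
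triangle inequality concludes the proof.
\end{proof}

\begin{theo}\label{theo:embedding}
For all $\alpha,C>0$, we have $\Cs(\alpha,C)\subset\Ca(\alpha,KC)$.
\end{theo}

\begin{proof}
Let $f\in\Cs(\alpha,C)$, $m\geq1$ and $d=\lfloor m/N\rfloor$. If $d>r$, then
$Nd\leq m\leq2Nd$, and Lemma~\ref{lem:taylor} and~\eqref{eq:jackson} give
\[
\|f-P_{V_m}f\|_\H\leq C(M_rd^{-\alpha}+2^{-d})\leq KCm^{-\alpha}\;.
\]
Otherwise $m<N(r+1)$, and the bound $\|f-P_{V_m}f\|_\H\leq C$ suffices.
\end{proof}

\section{Lower Bound of the Minimax Risk}\label{sec:lower}

\subsection{A Finite Difference Perturbation}
Fix $\eta=\min(\ell/3,a/2)$, where the second constraint matters only in
Section~\ref{sec:gamma}. Given an integer $m\geq1$, let $\delta=\eta/m$ and
$\chi(y)=\sin^{2r+1}(\pi y)$, and define on $\R$
\begin{align*}
u(t)&=\chi\Bigl(\frac{t-a}\delta\Bigr)\,\1\{a\leq t\leq a+2\eta\}\;,\\
h(t)&=D^mu(t)=2^{-m}\sum_{j=0}^m(-1)^j\binom mj u(t-j\delta)\;.
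\end{align*}
The function $h$ vanishes outside $[a,a+3\eta]\subset[a,b]$ and has integral
zero. We extend the notation $\pi_f$ of~\eqref{eq:model} to signed $f$ and write
$\|\cdot\|_1$ for the $L^1$ norm. The first lemma shows that $h$ is almost
invisible in the data. The second shows that it has the size and the smoothness
of an ordinary oscillation of frequency $m$.

\begin{lem}\label{lem:invisible}
We have $\|\pi_h\|_1\leq2^{1-m}\ell$.
\end{lem}

\begin{proof}
Let $S_u(x)=\int u(t)\rme^{-tx}\,\rmd t$, so that $\pi_u=-S_u'$, and define $S_h$
likewise. Both $\sup_{x>0}|S_u(x)|$ and $\|\pi_u\|_1$ are at most
$\|u\|_1\leq\ell$. Translating $u$ by $\delta$ multiplies $S_u$ by
$\rme^{-\delta x}$. Hence $S_h=2^{-m}wS_u$, where $w(x)=(1-\rme^{-\delta x})^m$
increases from $0$ to $1$ on $(0,\infty)$. Differentiating, we obtain
\[
\|\pi_h\|_1=2^{-m}\|w\pi_u-w'S_u\|_1\leq2^{-m}(\ell+\ell)\;.\qedhere
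\]
\end{proof}

\begin{lem}\label{lem:size}
We have $|h|\leq1$, $\ \|h\|_\H^2\geq\eta\int_0^1\chi^2\ $ and
$\ m^{-\alpha}h\in\Cs(\alpha,K)$.
\end{lem}

\begin{proof}
The derivatives of $\chi$ of orders $0,\dots,r$ vanish at the integers, so $u$
is $r$ times continuously differentiable. Since $h$ is a convex combination of
translates of $\pm u$, we have $|h|\leq1$ and $|h^{(r)}|\leq Km^r$.

If $t\in[a+\eta,a+2\eta]$, then $u(t-j\delta)=(-1)^ju(t)$ for $0\leq j\leq m$.
Thus $h=u$ on this interval, where the integral of $u^2$ is
$\eta\int_0^1\chi^2$.

Finally, for $0<v\leq t$ and $x\in[a,b]$, using $\varphi\leq\ell$ and
$\alpha<r$,
\[
|\Delta^r_{v\varphi(x)}h(x)|
\leq\min\bigl(2^r,\,(t\ell)^r\sup|h^{(r)}|\bigr)
\leq K\min\bigl(1,(mt)^r\bigr)\leq K(mt)^\alpha\;.
\]
Therefore $\omega^r_\varphi(m^{-\alpha}h,t)\leq Kt^\alpha$ for all $t>0$, and
clearly $\|m^{-\alpha}h\|_\H\leq\ell^{1/2}$.
\end{proof}

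\subsection{The Rate for Exponential Mixtures}
We can now prove the main result. Below, the infimum runs over all measurable
$\H$-valued functions of the sample.

\begin{theo}\label{theo:main}
Let $\alpha>0$ and let $\mathcal D$ stand for either $\Cs$ or $\Ca$. Suppose that
$\mathcal D(\alpha,C_1)$ contains a density for some $C_1<C$; for
$\mathcal D=\Cs$ this holds whenever $C>(b-a)^{-1/2}$. Put
$\mathcal F=\mathcal D(\alpha,C)\cap\H_1$.
\begin{enumerate}[(a)]
\item There is $C^*>0$ such that, for all $n\geq2$,
\[
\inf_{\hat f}\,\sup_{f\in\mathcal F}\E_f\|\hat f-f\|_\H^2
\geq C^*(\log n)^{-2\alpha}\;.
\]
\item If $m_n\sim A\log n$ with $0<A<A_*$, then
\[
\sup_{f\in\mathcal F}\E_f\|\hat f_{m_n,n}-f\|_\H^2
=O\bigl((\log n)^{-2\alpha}\bigr)\;.
\]
\end{enumerate}
\end{theo}

\begin{remark}
Assertion (a) with $\mathcal D=\Cs$ and $\alpha>1$ is Theorem~4 of \cite{RR}.
Since $A_*$ depends neither on $\alpha$ nor on $C$, one estimator attains the
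minimax rate on all these classes simultaneously.
\end{remark}

\begin{proof}
Assertion (b) follows from Theorems~\ref{theo:upper} and~\ref{theo:embedding}.

To prove (a), take $m=\lceil\log_2n\rceil+2$. By Lemma~\ref{lem:size}, the
functions $(1\pm m^{-\alpha}h)/\ell$ are densities in $\mathcal D(\alpha,K)$,
where we also use Theorem~\ref{theo:embedding} if $\mathcal D=\Ca$. Let $f_1$ be
a density in $\mathcal D(\alpha,C_1)$ and fix $\varepsilon\in(0,1]$ with
$C_1+\varepsilon K\leq C$. Then
\[
f_\pm=(1-\varepsilon)f_1+\varepsilon\,\frac{1\pm m^{-\alpha}h}\ell
\]
belong to $\mathcal F$. Let $q_\pm=\pi_{f_\pm}^{\otimes n}$ be the corresponding
densities of the sample. By telescoping and Lemma~\ref{lem:invisible},
\[
\|q_+-q_-\|_1\leq n\|\pi_{f_+}-\pi_{f_-}\|_1
\leq\frac{2n}\ell\,\|\pi_h\|_1\leq n2^{2-m}\leq1\;,
\]
so that $\int\min(q_+,q_-)=1-\frac12\|q_+-q_-\|_1\geq\frac12$. For any estimator
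$\hat f$, the parallelogram law now gives
\begin{align*}
\max_\pm\E_{f_\pm}\|\hat f-f_\pm\|_\H^2
&\geq\frac12\int\bigl(\|\hat f-f_+\|_\H^2+\|\hat f-f_-\|_\H^2\bigr)
\min(q_+,q_-)\\
&\geq\frac18\|f_+-f_-\|_\H^2
=\frac{\varepsilon^2\|h\|_\H^2}{2\ell^2}\;m^{-2\alpha}\;.
\end{align*}
By Lemma~\ref{lem:size}, $\|h\|_\H$ is bounded below independently of $m$, and
$m\leq4\log_2n$. This proves (a).
\end{proof}

\subsection{The Rate for Gamma Shape Mixtures}\label{sec:gamma}
Now let $\pi_t(x)=x^{t-1}\rme^{-x}/\Gamma(t)$ in~\eqref{eq:model}. On the
smoothness classes, \cite{RR} gives the lower bound $(\log n)^{-2\alpha}$ for
$\alpha>1$ and the upper bound $(\log n/\log\log n)^{-2\alpha}$. With a different
choice of the functions $g_k$, the preceding proof closes this gap.

\begin{theo}\label{theo:gamma}
Theorem~\ref{theo:main} holds for Gamma shape mixtures, with $\hat f_{m,n}$
defined by~\eqref{eq:estimator} and $g_k(x)=\exp\{-(\rme^{k-1/2}-1)x\}$.
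\end{theo}

\begin{proof}
The Laplace transform of $\pi_t$ at $\lambda\geq0$ is $(1+\lambda)^{-t}$.
Hence~\eqref{eq:gk} holds, and (b) follows as before.

For (a), only Lemma~\ref{lem:invisible} has to be replaced. The map
$z\mapsto\pi_z(x)$ is holomorphic for $\Re z>0$, and
$\|\pi_z\|_1=\Gamma(\Re z)/|\Gamma(z)|$ is bounded by some $M\geq1$ within
distance $a/2$ of $[a,b]$. Cauchy's formula gives
$\|\partial_t^m\pi_t\|_1\leq M\,m!\,(2/a)^m$ for $t\in[a,b]$. Moreover,
\[
\pi_h=2^{-m}\int u(t)\sum_{j=0}^m(-1)^j\binom mj\pi_{t+j\delta}\;\rmd t\;,
\]
and the sum is, up to sign, the integral of
$\partial_t^m\pi_{t+s_1+\dots+s_m}$ over $(s_1,\dots,s_m)\in[0,\delta]^m$. Since
$\delta^mm!\leq\eta^m\leq(a/2)^m$, we get $\|\pi_h\|_1\leq2^{-m}M\ell$. The proof
of (a) now applies with $m=\lceil\log_2(Mn)\rceil+2=O(\log n)$.
\end{proof}

\appendix

\section{The Range of the Constant \texorpdfstring{$A$}{A}}

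For exponential mixtures, Theorem~1 of \cite{RR} is stated for
$A<1/(2\log\lambda_0)$, where $\lambda_0=\gamma_0+\sqrt{1+\gamma_0}$ and
$\gamma_0=(2+a'+b')/(b'-a')$. This range is contained in ours when
$\rho\leq\lambda_0$, as for $[a,b]=[1,4]$, where $\rho\approx9.04$ and
$\lambda_0\approx9.62$. It may also happen that $\rho>\lambda_0$, as for
$[a,b]=[0.1,0.2]$, where $\rho\approx84.2$ and $\lambda_0\approx49.9$. The next
result shows that the printed range is then too large, since the uniform density
lies in $\Ca(\alpha,C)$ for large $C$. The existence of an admissible $A$, which
is what the adaptivity result of \cite{RR} asserts, is not affected.

\begin{prop}
In the exponential model with $f$ uniform, if $m_n\sim A\log n$ and $A>A_*$,
then $\E_f\|\hat f_{m_n,n}-f\|_\H^2\to\infty$.
\end{prop}

\begin{proof}
For $1\leq j\leq m$, the function $G_m$ equals $\sigma_j=Q_{m,1}+\dots+Q_{m,j}$
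on $(j-\frac12,j+\frac12]$. This interval has probability
\[
\frac1\ell\int_a^b\rme^{-(j-1/2)t}(1-\rme^{-t})\,\rmd t
\geq(1-\rme^{-a})\,\rme^{-\ell}\,\frac{s^{2j}}j\;,
\]
as one sees by restricting the integral to $[a,a+\ell/j]$. Hence
$|\sigma_j|s^j\leq K\{m\,\pi_f(G_m^2)\}^{1/2}$. Since
$Q_{m,j}=\sigma_j-\sigma_{j-1}$, with $\sigma_0=0$, it follows that
\[
|p_m(-s)|=\sum_{j=1}^m|Q_{m,j}|s^{j-1}\leq Km^{3/2}\,\pi_f(G_m^2)^{1/2}\;.
\]
For $y=-\gamma$, the continuous function $y+\sqrt{y^2-1}\cos\theta$
in~\eqref{eq:laplace} has constant sign and maximum modulus $\rho$. Thus
$|p_m(-s)|^{1/m}\to\rho$. As $|\pi_f(G_m)|\leq\|f\|_\H$, we obtain
$\mathrm{Var}_f\,G_m(X_1)\geq\rho^{2m+o(m)}$. By~\eqref{eq:mise}, the MISE is at
least $n^{A/A_*-1+o(1)}$.
\end{proof}

\end{document}
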